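\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbS}{\mathbb S}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\bV}{\mathbf V}
\newcommand{\G}{\Gamma}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Discrete group actions on homotopy spheres]{Discrete Group Actions on Homotopy Spheres with Small Isotropy}
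\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a discrete group with a cocompact classifying space for proper actions. For every $k$, we determine when $\G$ acts properly and cocompactly on a complex homotopy equivalent to a sphere with isotropy of rank at most $k$. To construct the actions, we first show that every compatible family of isotropy representations has a multiple which comes from an equivariant vector bundle. We also obtain free cocompact actions on homotopy products of spheres.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem about transformation groups is to decide which groups act on spheres with small isotropy subgroups. The size of a subgroup is measured by its \emph{rank}, the largest $r$ for which it contains $(\bbZ/p)^r$ for some prime $p$.

The case of free actions is well understood. Swan \cite{swan-periodic} proved that a finite group acts freely on a finite complex homotopy equivalent to a sphere if and only if its rank is at most one. Wall asked for the corresponding statement for infinite groups acting on $\bbS^n\times\bbR^m$. His question was answered by Connolly and Prassidis \cite{CP} for groups of finite virtual cohomological dimension, and by Adem and Smith \cite{AS} in general.

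Actions with nontrivial isotropy are the starting point for constructing free actions on products of spheres \cite{AS}. Hambleton and Yal\c c\i n ask which finite groups act on a homotopy sphere with isotropy of a given rank $k$ (see the survey \cite{HY-survey}). For finite complexes, they proved in \cite{HY} that invariant representations of the Sylow subgroups can be glued to such an action. Combined with work of Jackson \cite{jackson}, this shows that a finite group of rank two acts with rank one isotropy if and only if it does not $p'$-involve ${\rm Qd}(p)$ for any odd prime $p$. These two lines of work lead to the following question.

\begin{question}\label{ques}
Which discrete groups act properly on a finite dimensional complex homotopy equivalent to a sphere, with isotropy subgroups of rank at most $k$? When can the action be chosen cocompact?
\end{question}

To our knowledge, no general answer was known for infinite groups and $k\geq 1$. The question does not reduce to finite quotients. A group may have no nontrivial finite quotient, and a finite quotient can have larger $p$-subgroups and more fusion than the group itself.

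In this paper we answer Question \ref{ques} for every $k$ and every group $\G$ whose classifying space for proper actions $\underline E\G$ has a cocompact model. This class contains hyperbolic groups, arithmetic groups and cocompact lattices in connected Lie groups (see \cite{lueck-survey}). In fact we can prescribe an arbitrary family of isotropy subgroups. Compatible families of representations are defined in Definition \ref{def:compatible}.

\begin{theorem}\label{thm:main}
Let $\G$ be a discrete group with a cocompact model for $\underline E\G$, and let $\cF$ be a family of finite subgroups of $\G$. Then the following are equivalent.
\begin{enumerate}
\item There is a finite dimensional $\G$-CW-complex, homotopy equivalent to a sphere, whose isotropy subgroups lie in $\cF$.
\item There is a cocompact $\G$-CW-complex, homotopy equivalent to a sphere, whose isotropy subgroups lie in $\cF$ and have prime power order.
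\item For each prime $p$, there is a nonzero compatible family of representations $(V_P)$ of the finite $p$-subgroups of $\G$ such that $(V_P)^P=0$ for all $P\notin\cF$.
\end{enumerate}
\end{theorem}

When $\cF$ consists of the finite subgroups of rank at most $k$, condition (3) says that no subgroup $(\bbZ/p)^{k+1}$ fixes a nonzero vector. Since $\G$ has finitely many conjugacy classes of finite subgroups, this is a finite system of linear conditions on multiplicities. For finite $\G$, the implication $(3)\Rightarrow(2)$ is due to Hambleton and Yal\c c\i n \cite{HY}, and we obtain a new proof of it. Infinite groups have obstructions which finite groups do not have: there is a virtually free group of rank two, all of whose finite subgroups are $2$-groups, with no action of rank one isotropy (Example \ref{ex}). We also obtain free actions.

\begin{theorem}\label{thm:free}
Let $\G$ be a discrete group with a cocompact model for $\underline E\G$.
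\begin{enumerate}
\item If $\G$ satisfies the conditions of Theorem \ref{thm:main} for the family of finite subgroups of rank at most one, then $\G$ acts freely and cocompactly on a complex homotopy equivalent to a product of two spheres.
\item Suppose that $\G$ has rank $r\geq 1$, and that the elements of order $p$ commute in each finite $p$-subgroup, for every prime $p$. Then $\G$ acts freely and cocompactly on a complex homotopy equivalent to a product of $r$ spheres.
\end{enumerate}
\end{theorem}

To prove Theorem \ref{thm:main}, we first build a finite dimensional contractible $\G$-complex $K$ with prime power isotropy. The representations given at the different primes form a single compatible family over $K$. We realize a multiple of this family by a $\G$-vector bundle, whose sphere bundle is a finite dimensional action of the required kind. We then replace it by a cocompact complex, one simplex of $\underline E\G$ at a time. Here we use the cell attaching methods of Oliver and Petrie \cite{oliver,OP}, and we remove finiteness obstructions by joins, as in \cite{swan-periodic}. Fiberwise joins were used to glue actions in \cite{CP,AS}.

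The main step is the construction of the bundle. L\"uck and Oliver \cite{LO} showed that a multiple of a compatible family is realized by a bundle if the family factors through a finite group. Yal\c c\i n \cite{yalcin} weakened this to factorization through a suitable diagram of finite groups. We show that no factorization is needed (Theorem \ref{thm:bundle}). The idea of controlling the obstructions by Chern--Weil theory comes from Pardon \cite{pardon}, who treats multiples of the regular representation. Passing to a multiple cannot be avoided \cite{DL}.

Section \ref{sec:bundles} contains the construction of equivariant vector bundles, and Section \ref{sec:base} that of the complex $K$. In Section \ref{sec:spheres} we prove Theorem \ref{thm:main}. In Section \ref{sec:free} we prove Theorem \ref{thm:free} and give the example.

\section{Constructing $\G$-vector bundles}\label{sec:bundles}

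All $\G$-CW-complexes in this paper have finite isotropy subgroups. Such a complex is \emph{cocompact} if it has finitely many orbits of cells. A \emph{family} is a nonempty set of finite subgroups which is closed under conjugation and under passage to subgroups. We write $\cP$ for the family of subgroups of prime power order, including the trivial subgroup. Representations and vector bundles are complex unless we say otherwise.

We use the standard fact that a cocompact $\G$-CW-complex is $\G$-homotopy equivalent to a cocompact $\G$-simplicial complex. After barycentric subdivision, $\G$ preserves an ordering of the vertices of each simplex. The stabilizer $\G_\sigma$ of a simplex $\sigma$ then fixes $\sigma$ pointwise. We always assume this.

\begin{definition}\label{def:compatible}
A \emph{compatible family} over a family $\cF$ is a collection $\bV=(V_H)_{H\in\cF}$ of finite dimensional representations such that, whenever $gHg^{-1}\leq H'$ with $H'\in\cF$, the pullback of $V_{H'}$ along conjugation by $g$ is isomorphic to $V_H$. The common dimension of the $V_H$ is the \emph{degree} of $\bV$. A $\G$-vector bundle $E\to X$ has \emph{fiber type} $\bV$ if $E_x\cong V_{\G_x}$ as $\G_x$-representations for all $x\in X$.
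\end{definition}

\begin{theorem}\label{thm:bundle}
Let $\G$ be a discrete group, $X$ a cocompact $\G$-CW-complex with isotropy subgroups in $\cF$, and $\bV$ a compatible family over $\cF$. Then for some $m\geq1$ there is a $\G$-vector bundle over $X$ with fiber type $\bV^{\oplus m}$.
\end{theorem}

We may assume that $X$ is simplicial. For $H\in\cF$, let $R_{\bV}(H)$ be the subgroup of the representation ring spanned by the irreducible representations which occur in $V_H$. These subgroups are preserved by restriction and conjugation. Let $C^i$ be the group of conjugation equivariant functions $u$ which assign to each $i$-simplex $\sigma$ an element $u(\sigma)\in R_{\bV}(\G_\sigma)$. It is free abelian of finite rank. The coboundary is
\[
(\delta u)(\tau)=\sum_a(-1)^a\Res_{\G_\tau}u(\partial_a\tau).
\]

Suppose that $E$ is a $\G$-vector bundle over the skeleton $X^{(i)}$ with fiber type $\bV^{\oplus m}$, and that $\tau$ is an $(i+1)$-simplex. The group $\G_\tau$ acts trivially on $\partial\tau$, so
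\[
E|_{\partial\tau}\cong\bigoplus_U U\otimes E_U,
\]
where $U$ runs over the irreducible constituents of $V_{\G_\tau}$ and each $E_U$ is an ordinary vector bundle of rank at least $m$. If $i=2j>0$, we define $o(E)\in C^{2j+1}$ by
\[
o(E)(\tau)=\sum_U\langle\ch_j(E_U),[\partial\tau]\rangle\,[U].
\]
The coefficients are integers by Bott's theorem.

\begin{lemma}\label{lem:torsion}
A positive multiple of $o(E)$ lies in $\delta(C^{2j})$.
\end{lemma}

\begin{proof}
Cover $X^{(2j)}$ by finitely many tubes on which $E$ is induced from a representation of a finite subgroup. An invariant partition of unity gives an equivariant embedding of $E$ in $X^{(2j)}\times\bbC[\G]^s$ for some $s$, which involves only finitely many coordinates over each simplex. So $E$ is the image of an equivariant family of orthogonal projections. Approximate this family by one that is linear on the simplices of a fine equivariant subdivision, and take the spectral projection for the eigenvalues near $1$. This gives $E$ a piecewise smooth structure and a $\G$-invariant piecewise smooth connection. Let $\Omega$ be its curvature.

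For a $2j$-simplex $\sigma$ and $g\in\G_\sigma$, put
\[
c(\sigma)(g)=\frac1{j!}\int_\sigma\tr\Big(g\,\Big(\frac{\sqrt{-1}}{2\pi}\,\Omega\Big)^j\Big).
\]
The connection preserves the $\G_\sigma$-isotypic decomposition of $E|_\sigma$. Hence $c(\sigma)$ is a real linear combination of the characters of the irreducible constituents of $V_{\G_\sigma}$, and $c\in C^{2j}\otimes\bbR$.

For a $(2j+1)$-simplex $\tau$ and $g\in\G_\tau$, the value $(\delta c)(\tau)(g)$ is the integral of the same form over $\partial\tau$. By Chern--Weil theory it is equal to
\[
\sum_U\langle\ch_j(E_U),[\partial\tau]\rangle\,\chi_U(g).
\]
So $\delta c=o(E)$. This is a finite linear system with integer coefficients. Since it has a real solution, it has a rational one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bundle}]
Choose $m>\dim X$. There is a bundle of fiber type $\bV^{\oplus m}$ over $X^{(0)}$, and by compatibility it extends over the edges. Suppose that we have such a bundle $E$ over $X^{(i)}$, where $i\geq1$. It extends over the orbit of an $(i+1)$-simplex $\tau$ as soon as all the bundles $E_U$ on $\partial\tau\cong\bbS^i$ are trivial.

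The ranks of the $E_U$ lie in the stable range. So they are trivial if $i$ is odd, and for $i=2j$ they are classified by the integers $\langle\ch_j(E_U),[\partial\tau]\rangle$. In the even case, Lemma \ref{lem:torsion} gives $N\geq1$ and $b\in C^{2j}$ with
\[
o(E^{\oplus N})=N\,o(E)=\delta b.
\]
For one $2j$-simplex $\sigma$ in each orbit, write $b(\sigma)=\sum_Ub_U[U]$. Cut $E^{\oplus N}$ along the boundary of a small disk in the interior of $\sigma$, and reglue it by a $\G_\sigma$-equivariant automorphism. We choose this automorphism so that on the multiplicity bundle of $U$ it represents $-b_U\in\bbZ\cong\pi_{2j-1}(U(\infty))$. This is possible because every $U$ with $b_U\neq0$ occurs in $V_{\G_\sigma}$, so its multiplicity bundle has rank in the stable range. Make the same change on the translates of $\sigma$.

The new bundle $E'$ has fiber type $\bV^{\oplus mN}$, and $o(E')=o(E^{\oplus N})-\delta b=0$. Hence it extends over $X^{(i+1)}$. The theorem follows by induction on $i$.
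\end{proof}

We will apply the theorem to complexes which are not cocompact.

\begin{corollary}\label{cor:bundle}
Suppose that $\underline E\G$ has a cocompact model. Let $X$ be a finite dimensional $\G$-CW-complex with isotropy subgroups in $\cF$, and let $\bV$ be a compatible family over $\cF$. Then for some $m\geq2$ there is a $\G$-vector bundle over $X$ with fiber type $\bV^{\oplus m}$ whose underlying vector bundle is trivial.
\end{corollary}

\begin{proof}
For a finite group $H$, the classifying space of any family has a model with finite skeleta. The space $\underline E\G\times E_{\cF}\G$ is a model for $E_{\cF}\G$, and it is built from finitely many pieces $(\G\times_HE_{\cF\cap H}H)\times D^i$ with $H$ finite. So $E_{\cF}\G$ has a model $Y$ with cocompact skeleta (see \cite[Proposition 5.1]{LW}).

Let $d=\dim X$. There is a $\G$-map $X\to Y^{(d+1)}$, and it is nonequivariantly null-homotopic since $Y$ is contractible. Pull back the bundle which Theorem \ref{thm:bundle} gives over $Y^{(d+1)}$, and double it if necessary.
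\end{proof}

\section{A contractible complex with prime power isotropy}\label{sec:base}

We start with two lemmas about finite groups. Both use standard arguments from \cite{oliver,OP}, which we include in the form that we need.

\begin{lemma}\label{lem:proj}
Let $W$ be a finite group and $f\colon Z\to X$ a $W$-map of $W$-CW-complexes, with $\dim Z<e$ and $\dim X\leq e$.
\begin{enumerate}
\item Suppose that $f^Q$ is a $\Zp$-homology isomorphism for every $p$-subgroup $Q\neq1$, and that $H_i(X,Z;\Zp)=0$ for $i<e$. Then $H_e(X,Z;\Zp)$ is a projective $\Zp W$-module.
\item If these assumptions hold for all primes $p$, then $H_e(X,Z;\bbZ)$ is a projective $\bbZ W$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
Make $f$ cellular and let $C$ be the mapping cone of its chain map. It lies in degrees $0,\dots,e$. Let $S$ be a Sylow $p$-subgroup of $W$. By the Mayer--Vietoris sequence, $f$ induces a $\Zp$-homology isomorphism between the singular sets of $S$. Dividing $C\otimes\Zp$ by the chains on these singular sets gives a complex of free $\Zp S$-modules with the same homology. This complex is exact below its top degree, so its top homology is projective over $\Zp S$. The index $|W:S|$ is a unit in $\Zp$, and (1) follows.

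In (2), the group $H_e(C)$ is free abelian, and it is cohomologically trivial by (1). Hence it is projective \cite[Chapter VI, \S8]{brown}.
\end{proof}

In the next proof, and again in Section \ref{sec:spheres}, we go through the conjugacy classes of prime power subgroups $P$ of a finite group $H$ in decreasing order of size. Attaching a cell $H/P\times D^i$ adds a free cell $W\times D^i$ to the $P$-fixed set, where $W=N_H(P)/P$. It does not change the fixed sets of the subgroups treated earlier.

\begin{lemma}\label{lem:acyclic}
Let $H$ be a finite group. Every finite dimensional $H$-CW-complex with prime power isotropy is contained in a finite dimensional contractible $H$-CW-complex $K$ with prime power isotropy, such that $K^P$ is simply connected and $\Zp$-acyclic for every prime $p$ and every $p$-subgroup $P\neq1$.
\end{lemma}

\begin{proof}
Let $K$ be the complex constructed so far and let $P\neq1$ be the next $p$-subgroup. Attach cells of type $H/P$ until $K^P$ is $(d-1)$-connected and of dimension at most $d$, for some $d\geq3$. By Lemma \ref{lem:proj}, applied to the $W$-map from $K^P$ to a point, $M=H_d(K^P;\Zp)$ is a projective $\Zp W$-module.

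There is a free module $F$, of infinite rank, with $M\oplus F\cong F$. So after attaching orbits of $d$-cells along constant maps we may assume that $M$ is free. Multiplying by units of $\Zp$, we can choose a basis of $M$ which comes from $\pi_d(K^P)\cong H_d(K^P;\bbZ)$. Attaching orbits of $(d+1)$-cells along this basis makes $K^P$ $\Zp$-acyclic and keeps it simply connected.

For $P=1$ we do the same with integer coefficients, using Lemma \ref{lem:proj}(2).
\end{proof}

From now on $L$ is a cocompact simplicial model for $\underline E\G$.

\begin{definition}
A \emph{block complex} over a $\G$-subcomplex $L'\subseteq L$ is a $\G$-CW-complex $Z$ which is the union of subcomplexes $Z_\sigma$, one for each simplex $\sigma$ of $L'$, such that
\[
gZ_\sigma=Z_{g\sigma},\qquad Z_\sigma\cap Z_\tau=Z_{\sigma\cap\tau},\qquad Z_\emptyset=\emptyset.
\]
We write $Z_{\partial\sigma}$ for the union of the blocks over the proper faces of $\sigma$.
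\end{definition}

Each cell of $Z$ lies in a smallest block $Z_\sigma$, and its stabilizer is contained in $\G_\sigma$. If all blocks are finite, then $Z$ is cocompact. To extend a block complex over the orbit of a new simplex $\sigma$, it is enough to choose a $\G_\sigma$-CW-complex $Z_\sigma$ containing $Z_{\partial\sigma}$.

\begin{lemma}\label{lem:block}
Let $Z$ be a block complex over $L$. If all inclusions of blocks are homotopy equivalences, then $Z\simeq Z_\sigma$ for every $\sigma$. If $P$ is a finite subgroup and the inclusions $Z_\tau^P\subseteq Z_\sigma^P$ are $\Zp$-homology isomorphisms for all $\tau\subseteq\sigma\subseteq L^P$, then $Z^P$ has the $\Zp$-homology of these spaces.
\end{lemma}

\begin{proof}
The space $Z$ is the homotopy colimit of its blocks over the poset of simplices of $L$. Likewise $Z^P$ is the homotopy colimit of the $Z^P_\sigma$ over the poset of simplices of $L^P$. Both posets are contractible. The first statement follows from Quillen's Theorem B, and the second from the homology spectral sequence of a homotopy colimit.
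\end{proof}

\begin{proposition}\label{pro:base}
There is a finite dimensional block complex $K$ over $L$ with prime power isotropy such that every block $K_\sigma$ is contractible, and $K_\sigma^P$ is simply connected and $\Zp$-acyclic for every $p$-subgroup $1\neq P\leq\G_\sigma$. In particular, $K$ is contractible.
\end{proposition}

\begin{proof}
Use induction on the skeleta of $L$. For one simplex $\sigma$ in each orbit, apply Lemma \ref{lem:acyclic} to the $\G_\sigma$-complex $K_{\partial\sigma}$. There are finitely many orbits, so $K$ is finite dimensional. It is contractible by Lemma \ref{lem:block}.
\end{proof}

\section{Construction of cocompact actions on homotopy spheres}\label{sec:spheres}

The aim of this section is to prove the following realization theorem, and to deduce Theorem \ref{thm:main} from it. A homology sphere of dimension $-1$ means the empty set.

\begin{theorem}\label{thm:realize}
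Suppose that $\underline E\G$ has a cocompact model, and let $\bV$ be a compatible family of degree $n\geq1$ over $\cP$. Then there are an integer $m\geq1$ and a cocompact $\G$-CW-complex $Z\simeq\bbS^{2mn-1}$ with prime power isotropy, such that for every finite $p$-subgroup $P$ the fixed set $Z^P$ is a $\Zp$-homology sphere of dimension $2m\dim(V_P)^P-1$.
\end{theorem}

We first isolate the properties of the blocks of a sphere bundle over $K$.

\begin{definition}
Let $H$ be a finite group. An \emph{$H$-sphere} is an $H$-space $X$ with prime power isotropy, having the $H$-homotopy type of a finite dimensional $H$-CW-complex, such that:
\begin{enumerate}
\item $X\simeq\bbS^N$ for an odd $N\geq3$, and $H$ acts trivially on $H_*(X;\bbZ)$;
\item for every $p$-subgroup $P\neq1$, the set $X^P$ is empty or a simply connected $\Zp$-homology sphere of odd dimension, and $N_H(P)$ acts trivially on its $\Zp$-homology.
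\end{enumerate}
An $H$-map $f\colon Z\to X$ is \emph{good} if $Z$ is a finite $H$-CW-complex and $f^P$ is a $\Zp$-homology isomorphism for every prime $p$ and every $p$-subgroup $P\neq1$.
\end{definition}

The $b$-fold join $X^{*b}$ of an $H$-sphere is an $H$-sphere, and the join $f^{*b}$ of a good map is good. Any $H$-complex which maps to an $H$-sphere has prime power isotropy.

\begin{lemma}\label{lem:good}
Every $H$-map $f\colon Z\to X$ from a finite $H$-CW-complex to an $H$-sphere extends to a good map.
\end{lemma}

\begin{proof}
Let $P\neq1$ be the next $p$-subgroup in the induction. If $X^P$ is empty, so is $Z^P$. Otherwise attach finitely many cells of type $H/P$ to make $Z^P$ simply connected. The map $f$ extends over them because $X^P$ is simply connected.

The groups $H_i(X^P,Z^P;\Zp)$ are finitely generated over $\Zp$. By the relative Hurewicz theorem localized at $p$, the lowest nonzero one is generated by classes from $\pi_i(X^P,Z^P)$. So, after attaching finitely many more cells of type $H/P$, we may assume that these groups vanish for $i<e$, where $e>\dim Z$ and $e$ is at least the dimension of a CW-model of $X$. By Lemma \ref{lem:proj}, the module $M=H_e(X^P,Z^P;\Zp)$ is a finitely generated projective $\Zp W$-module.

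We claim that $M$ is free. Since $M$ is projective, its character vanishes on the elements of order divisible by $p$. Let $g\in W$ be a nontrivial element of order prime to $p$. Up to sign, the character of $M$ at $g$ is the difference of the Lefschetz numbers of $g$ on $X^P$ and on $Z^P$. The first is zero, because $X^P$ is an odd dimensional rational homology sphere and $g$ acts trivially on its homology. The second is the Euler characteristic of $(Z^P)^g$. This set is empty, because the preimage of $\langle g\rangle$ in $N_H(P)$ does not have prime power order.

Hence $M\otimes\bbQ$ is a free $\bbQ W$-module. Finitely generated projective $\Zp W$-modules are determined by their rationalizations \cite[\S32]{CR}, and the claim follows. After multiplication by units, a basis of $M$ lifts to $\pi_e(X^P,Z^P)$. Attaching orbits of $e$-cells along it makes $f^P$ a $\Zp$-homology isomorphism.
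\end{proof}

\begin{lemma}\label{lem:join}
Let $f\colon Z\to X$ be good. After attaching finitely many free cells to $Z$, the following holds. If $b\geq1$ is divisible by the order of the finite group $\widetilde K_0(\bbZ H)$, then $f^{*b}$ extends over finitely many further free cells to an $H$-map which is a nonequivariant homotopy equivalence.
\end{lemma}

\begin{proof}
Attaching free cells keeps a map good. As in the previous proof, we can attach finitely many of them so that $Z$ is simply connected and $H_*(X,Z;\bbZ)$ is concentrated in one large degree $e$. By Lemma \ref{lem:proj}(2), $M=H_e(X,Z;\bbZ)$ is a finitely generated projective $\bbZ H$-module.

It follows that the mapping cone of any good map is quasi-isomorphic to a bounded complex of finitely generated projective modules. Its class $w(f)\in\widetilde K_0(\bbZ H)$ does not change when free cells are attached. If $w(f)=0$, then $M$ is stably free. In that case we make $M$ free by attaching trivial $(e-1)$-cells, and then attach $e$-cells along a basis. The result is a homology isomorphism of simply connected spaces, hence a homotopy equivalence. So it remains to show that $w(f^{*b})=0$.

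Up to a shift, the reduced chain complex of a join is the tensor product of the reduced chain complexes. In the derived category of $\bbZ H$ there is a triangle
\[
M[e-1]\longrightarrow\widetilde C_*(Z)\longrightarrow\widetilde C_*(X)\simeq\bbZ[N].
\]
Filtering the $b$-th tensor power by the number of factors $M$, we find
\[
w(f^{*b})=\pm\, b\,[M]+\sum_{i=2}^b\pm\binom bi\,[M^{\otimes i}].
\]
The first term is zero. The tensor product of a free module with a lattice is free, so it suffices to prove that $M\otimes M$ is stably free.

By a theorem of Swan \cite{swan-induced}, $M$ embeds in a finitely generated free module with finite cokernel of order prime to any given integer. So there are exact sequences
\[
0\to M\to F\to T\to0,\qquad 0\to M\to F'\to T'\to0,
\]
with $F,F'$ free and $T,T'$ finite of coprime orders. The second sequence gives $M\otimes T\cong F'\otimes T$. The first then gives two resolutions of this module,
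\begin{gather*}
0\to M\otimes M\to M\otimes F\to M\otimes T\to0,\\
0\to F'\otimes M\to F'\otimes F\to F'\otimes T\to0.
\end{gather*}
The modules $M\otimes F$, $F'\otimes M$ and $F'\otimes F$ are free. By Schanuel's lemma, $M\otimes M$ is stably free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:realize}]
Let $K$ be the complex of Proposition \ref{pro:base}. By Corollary \ref{cor:bundle}, there is a $\G$-vector bundle $E\to K$ with fiber type $\bV^{\oplus m_0}$ for some $m_0\geq2$. Let $X_\sigma$ be the sphere bundle of $E|_{K_\sigma}$. It has the $\G_\sigma$-homotopy type of a finite dimensional $\G_\sigma$-CW-complex, and $X_\sigma\simeq\bbS^{2m_0n-1}$.

Let $P\leq\G_\sigma$ be a nontrivial $p$-subgroup. Then $X_\sigma^P$ is the sphere bundle of a complex vector bundle of rank $m_0\dim(V_P)^P$ over the simply connected $\Zp$-acyclic space $K_\sigma^P$. The normalizer of $P$ in $\G_\sigma$ preserves the complex orientation of this bundle, and the same holds for $P=1$. Hence $X_\sigma$ is a $\G_\sigma$-sphere. Moreover, for a face $\tau$ of $\sigma$, the inclusion $X_\tau\subseteq X_\sigma$ is a homotopy equivalence and induces a $\Zp$-homology isomorphism on $P$-fixed sets.

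We prove the following statement by induction on $j$.

\smallskip
\emph{There are an integer $a\geq1$, a block complex $Z$ over $L^{(j)}$, and maps $f_\sigma\colon Z_\sigma\to X_\sigma^{*a}$, compatible with inclusions and with the action of $\G$, such that each $f_\sigma$ is a good $\G_\sigma$-map and a homotopy equivalence.}
\smallskip

For $j=-1$ take $a=1$ and $Z=\emptyset$. Assume the statement for $j$, and choose one $(j+1)$-simplex $\sigma$ in each orbit. The maps already constructed define a $\G_\sigma$-map from the finite complex $Z_{\partial\sigma}$ to $X_\sigma^{*a}$. By Lemma \ref{lem:good} it extends to a good map $f_\sigma\colon Z_\sigma\to X_\sigma^{*a}$, and we may assume that the conclusion of Lemma \ref{lem:join} holds for $f_\sigma$. This gives a block complex over $L^{(j+1)}$.

Let $b$ be a common multiple of the orders of the finitely many groups $\widetilde K_0(\bbZ\G_\sigma)$. Replace every block $Z_\tau$ by $Z_\tau^{*b}$, and every map $f_\tau$ by $f_\tau^{*b}$. The union of these joins is again a block complex, and the maps over $L^{(j)}$ are still good homotopy equivalences. By Lemma \ref{lem:join}, we can attach finitely many free cells to each new block so that its map becomes a homotopy equivalence. This proves the statement for $j+1$, with $ab$ in place of $a$.

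Now take $j=\dim L$ and put $m=am_0$. The blocks of $Z$ are finite, so $Z$ is cocompact, and its isotropy subgroups have prime power order. Comparing with the spaces $X_\sigma^{*a}$, we see that the inclusions of blocks are homotopy equivalences and induce $\Zp$-homology isomorphisms on the fixed sets of $p$-subgroups. Lemma \ref{lem:block} completes the proof. Note that $Z^P$ is empty when $(V_P)^P=0$, since then every $X_\sigma^P$ with $P\leq\G_\sigma$ is empty.
\end{proof}

For the converse we use the theorem of Dotzel and Hamrick \cite{DH}. It states that if a finite $p$-group $P$ acts on a finite dimensional complex $X$ with the mod $p$ homology of a sphere, then there is a real representation $U$ of $P$ such that $X^Q$ and $\bbS(U)^Q$ have the same mod $p$ homology for all $Q\leq P$. To make these representations compatible we average over a Galois group, as in \cite{RY}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
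Clearly (2) implies (1). Assume (1), let $X$ be the complex, and fix a prime $p$. For a finite $p$-subgroup $Q$, the set $X^Q$ is a mod $p$ homology sphere. Denote its dimension by $n(Q)-1$. The function $n$ is invariant under conjugation in $\G$. We have $n(1)>0$, and $n(Q)=0$ for $Q\notin\cF$.

For each finite $p$-subgroup $P$, choose a real representation $U_P$ with $\dim(U_P)^Q=n(Q)$ for all $Q\leq P$. Let $t$ be a common multiple of the orders of the finite subgroups of $\G$. Let $V_P$ be the sum of the conjugates of $U_P\otimes\bbC$ under the Galois group of the $t$-th cyclotomic field. Then $V_P$ has a rational valued character, and
\[
\dim(V_P)^Q=\varphi(t)\,n(Q)\qquad\text{for all }Q\leq P.
\]
By M\"obius inversion, the value of a rational valued character at $g$ is determined by the dimensions of the fixed spaces of the subgroups of $\langle g\rangle$. Hence the $V_P$ form a compatible family, and (3) holds.

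Assume (3). Only finitely many primes divide the orders of the finite subgroups of $\G$. After taking multiples, we may assume that the families at these primes have the same degree. A $p$-subgroup and a $q$-subgroup meet trivially when $p\neq q$, so together they form a compatible family $\bV$ over $\cP$. (If $\G$ is torsion-free, take $V_1=\bbC$.) Let $Z$ be the complex given by Theorem \ref{thm:realize}. If $P$ is an isotropy subgroup of $Z$, then $P\in\cP$ and $(V_P)^P\neq0$, so $P\in\cF$. This proves (2).
\end{proof}

\section{Construction of free actions on products of spheres}\label{sec:free}

We now lower the rank of the isotropy subgroups by taking successive sphere bundles, following the method used for finite groups in \cite{AS,UY}. For $j\geq1$, let $\cP_j$ be the family of all prime power subgroups of rank at most $j$ in which the elements of prime order commute.

\begin{lemma}\label{lem:family}
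Suppose that $\underline E\G$ has a cocompact model. Then there is a nonzero compatible family $\bV_j$ over $\cP_j$ in which no subgroup of rank $j$ fixes a nonzero vector.
\end{lemma}

\begin{proof}
Choose $d\geq1$ divisible by $(p^j-1)|P|$ for all primes $p$ and all nontrivial finite $p$-subgroups $P$. Define
\[
\chi(g)=
\begin{cases}
d&\text{if $g=1$},\\
-d/(p^j-1)&\text{if $g$ has prime order $p$},\\
0&\text{otherwise}.
\end{cases}
\]
Let $P\in\cP_j$ be a nontrivial $p$-group. Its elements of order dividing $p$ form a normal subgroup $A\cong(\bbZ/p)^s$ with $s\leq j$. If $\rho_A$ is the regular character of $A$, then
\[
\chi|_P=\frac d{(p^j-1)|P:A|}\,\Ind_A^P\big(p^{j-s}\rho_A-1_A\big).
\]
So $\chi|_P$ is a character, and it has no trivial constituent when $s=j$. Since $\chi(g)$ depends only on the order of $g$, these characters define a compatible family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
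Suppose that $X$ is a cocompact $\G$-CW-complex with isotropy subgroups in $\cP_j$. By Corollary \ref{cor:bundle}, there is a $\G$-vector bundle over $X$ whose fiber type is a multiple of $\bV_j$ and which is nonequivariantly trivial. Its sphere bundle is homeomorphic to the product of $X$ with a sphere. It has the $\G$-homotopy type of a cocompact $\G$-CW-complex whose isotropy subgroups lie in $\cP_{j-1}$, or are trivial if $j=1$.

A $p$-group of rank one has a unique subgroup of order $p$. So in (1), Theorem \ref{thm:main} gives a cocompact homotopy sphere with isotropy subgroups in $\cP_1$, and we apply the above step once.

In (2) we have $\cP=\cP_r$. Theorem \ref{thm:realize}, applied to $\bV_r$, gives a cocompact homotopy sphere with prime power isotropy of rank at most $r-1$. We then apply the above step $r-1$ times.
\end{proof}

For a finite group of rank two, condition (3) of Theorem \ref{thm:main} with rank one isotropy can fail only at an odd prime \cite{jackson}. This is not so for infinite groups.

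\begin{example}\label{ex}
Let $D$ be the dihedral group of order $8$, and let $A=\langle x\rangle\times\langle y\rangle\cong\bbZ/4\times\bbZ/2$. Form $\G$ from $D*A$ by adding finitely many stable letters, so that all subgroups of order two in $D$ and $A$ become conjugate, and so do all their cyclic subgroups of order four. Then $\G$ acts cocompactly on a tree with finite stabilizers. It is virtually free of rank two, and each finite subgroup is conjugate into $D$ or $A$.

Suppose that $\bV$ is a compatible family in which no Klein four-group fixes a nonzero vector. Let $a$ and $b$ be the dimensions of the fixed spaces of the cyclic subgroups of order two and four, respectively. Restriction to a Klein four-group shows that $\bV$ has degree $3a$. The fixed space of the center of $D$ can contain only the character whose kernel is cyclic of order four, so $a=b$. The fixed space of $x^2$ in $V_A$ can contain only the two characters with kernels $\langle x\rangle$ and $\langle xy\rangle$, so $a=2b$. Hence $a=0$ and $\bV=0$.

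By Theorem \ref{thm:main}, the group $\G$ has no proper action with isotropy of rank at most one on a finite dimensional complex homotopy equivalent to a sphere, although each of its finite subgroups has a linear one.
\end{example}

\end{document}
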